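\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[Theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\FP}{FPdim}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\one}{\mathbf 1}
\newcommand{\V}{\mathbf V}
\newcommand{\M}{\mathbb M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}

\begin{document}
\title{The periplectic $q$-Brauer category at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

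\begin{abstract}
We attach to a simple object with Hecke braiding, under a finiteness condition, a tensor category which receives a monoidal superfunctor from the periplectic $q$-Brauer category. It consists of bimodules over a coideal subalgebra of a quantum exterior algebra. In the finite case its Drinfeld center is a category of Yetter--Drinfeld modules. When $q^2$ has finite order $e$, the Verlinde categories of type $A$ give in this way non-semisimple finite tensor categories of type $P$, for every rank $n<e/2$. We classify their simple objects and determine all their decomposition numbers. As an application, we compute the characters of an infinite family of simple modules for periplectic $q$-Brauer algebras at roots of unity.
\end{abstract}
\maketitle

\section{Introduction}
Periplectic Brauer algebras first appeared in Moon's work \cite{Moon} on tensor representations of the Lie superalgebra $\mathfrak p_n$, and Kujawa and Tharp \cite{KT} assembled them into a monoidal supercategory. In characteristic zero, their blocks and decomposition numbers are known \cite{Col,CE}, and so are those of $\mathfrak p_n$ \cite{B+9}. Blocks in positive characteristic were found in \cite{BCV}.

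Ahmed, Grantcharov and Guay \cite{AGG} quantized $\mathfrak p_n$, using the fact that it is a Lagrangian subalgebra of $\mathfrak{gl}_{n|n}$, and defined the periplectic $q$-Brauer algebras $\cB_{q,l}$. Rui and Song \cite{RS} constructed the corresponding monoidal supercategory $\cB$. They classified its simple modules for all $q$, and its blocks for generic $q$. For related affine and graded categories, see \cite{BS,NS}.

For Hecke and BMW algebras, roots of unity are the most fruitful parameters. There one obtains fusion categories, together with simple modules whose dimensions count paths \cite{W1,W2}. The method is to factor out the negligible morphisms. It gives nothing for $\cB$, whose generating object is itself negligible. Our goal is to find what replaces this theory in type $P$.

The results are as follows. Let $X$ be a simple object with Hecke braiding in a braided tensor category $\cT$. Let $H$ be the quantum exterior algebra of $X\otimes X$, assumed to have finite length. The $q$-eigenspace of the braiding generates a coideal subalgebra $A\subset H$, and we let $\cP(X)$ be the category of $A$-bimodules in $H$-comodules. Although $X$ need not be self-dual, $\cP(X)$ always receives a monoidal superfunctor from $\cB$. If $\cT$ is finite, then $\cP(X)$ is a finite tensor category whose Drinfeld center consists of the Yetter--Drinfeld modules over $H$ (Theorem~\ref{main1}). These modules play the role of representations of $\mathfrak{gl}_{n|n}$, so this is a categorical form of the Lagrangian embedding. It fits Lentner's expectation \cite[Problem~10]{Le} that the strange quantum supergroups come from a single Borel part.

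Next, suppose that $q^2$ has order $e$, and take for $\cT$ the Verlinde category of $\mathfrak{gl}_n$, where $1\le n<e/2$. We obtain a tensor category $\cP_{n,e}$ and its finite quotients. We classify the simple objects, and prove that every decomposition number is $0$ or $1$ and is given by an explicit minor (Theorem~\ref{main2}). We also show that $\cP_{n,e}$ is generated by the image of $\cB$.

Finally, the projective objects of $\cP_{n,e}$ give simple $\cB_{q,l}$-modules. We compute their characters for all $l$. Their dimensions count words in the affine Temperley--Lieb monoid (Theorem~\ref{main3}). For odd $e$, this covers every simple $\cB$-module whose lowest component is a calibrated Hecke algebra module of positive degree. We do not determine the characters of the other simple $\cB$-modules. Nor do we compare $\cP(X)$ with the modules over the Hopf superalgebra of \cite{AGG}.

Several ideas come from earlier work. The Hecke operator in Lemma~\ref{YD} is the gluing of Majid and Markl \cite{MM}. Translation functors satisfying Temperley--Lieb relations, and their use in passing from typical weights to all weights, are due to \cite{B+9}. Theorem~\ref{main2} is a cylindrical counterpart of the formula there. Weight diagrams on a circle were used by Utiralova \cite{Ut} for general linear groups in the Verlinde category. Calibrated modules for periplectic Brauer algebras in characteristic zero were studied in \cite{IN}.

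In section~2 we construct a pair of Yetter--Drinfeld modules from $X$. In section~3 we show that they become isomorphic in $\cP(X)$, which gives the functor from $\cB$. Kac modules and translation functors are treated in section~4, decomposition numbers in section~5, and simple $\cB_{q,l}$-modules in section~6.

\section{Hecke objects and Yetter--Drinfeld modules}
We work over $\mathbb C$, and fix $q\in\mathbb C^\times$ with $z:=q-q^{-1}\ne0$. Tensor categories are abelian and rigid, as in \cite{EGNO}. The tensor product of objects is written as juxtaposition.

\subsection{The periplectic $q$-Brauer category}
\begin{Defn}\cite{RS}
Let $\cB$ be the strict monoidal supercategory generated by an object $1$, an even automorphism $T$ of $2$, and odd morphisms $\cup:0\to2$ and $\cap:2\to0$. With $T_1=T\otimes1$ and $T_2=1\otimes T$, the relations are
\begin{itemize}
\item[(R1)] $T_1T_2T_1=T_2T_1T_2$,
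\item[(R2)] $T-T^{-1}=z$,
\item[(R3)] $(\cap\otimes1)(1\otimes\cup)=1$ and $(1\otimes\cap)(\cup\otimes1)=-1$,
\item[(R4)] $T\cup=q\cup$ and $T_2(\cup\otimes1)=T_1^{-1}(1\otimes\cup)$,
\item[(R5)] $\cap\circ\cup=0$.
\end{itemize}
We put $E=\cup\circ\cap$. By \cite{RS}, $\cB_{q,l}=\End_{\cB}(l)$.
\end{Defn}

\subsection{Hecke objects}
Let $\cT$ be a braided tensor category with enough projectives and braiding $c_{M,N}$. A \emph{Hecke object} is a simple object $X$ such that $c:=c_{X,X}$ satisfies $c-c^{-1}=z$. Fix one, together with a dual $X^*$ and maps $\ev:XX^*\to\one$, $\coev:\one\to X^*X$. Define $u_\pm:\one\to XX^*$ by
$$u_+=c_{X^*,X}\circ\coev,\qquad u_-=c_{X,X^*}^{-1}\circ\coev.$$
Naturality of the braiding gives
\begin{equation}\label{slide}
\begin{aligned}
(1\otimes c^{-1})(\coev\otimes1)&=(c_{X,X^*}\otimes1)(1\otimes\coev),\\
(1\otimes c)(\coev\otimes1)&=(c_{X^*,X}^{-1}\otimes1)(1\otimes\coev),
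\end{aligned}
\end{equation}
\begin{equation}\label{curl}
(1\otimes\ev)(c^{\pm1}\otimes1)(1\otimes u_\pm)=1_X.
\end{equation}
Subtracting the two lines of \eqref{slide} shows that $c_{X^*,X}^{-1}-c_{X,X^*}=z\,\coev\circ\ev$. Hence
\begin{equation}\label{double}
1-(c_{X^*,X}c_{X,X^*})^{\pm1}=\pm z\,u_\pm\circ\ev.
\end{equation}

Let $\cS=\cT\boxtimes\mathrm{sVec}$, with odd line $\Pi$. We suppress $\Pi$ in formulas for morphisms. It contributes a sign only when two copies are interchanged.

Half-braidings in the center $\cZ(\cS)$ are written $\gamma_{M,Z}:MZ\to ZM$. An object $N$ of $\cT$ has two lifts $N^\pm$ to the center, with $\gamma_{M,N^+}=c_{M,N}$ and $\gamma_{M,N^-}=c_{N,M}^{-1}$. They define a braided functor
$$\cD:=\cT\boxtimes\cT^{\rm rev}\boxtimes\mathrm{sVec}\longrightarrow\cZ(\cS).$$
The self-braiding of $\Pi X^-$ is $g=-c^{-1}$, and $g-g^{-1}=z$. Put
$$W=\Pi X^-X^+\in\cD,\qquad\text{so that}\quad \gamma_{W,W}=g\boxtimes c.$$
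Let $H=\bigoplus_d H_d$ be the Nichols algebra of $W$, that is, the quotient of the tensor algebra by the kernels of the quantum symmetrizers. It is a Hopf algebra in $\cD$ in which $W$ is primitive. We assume that $H_d=0$ for large $d$.

The left $H$-comodules in $\cS$ form a tensor category $\cC$ with enough projectives. A Yetter--Drinfeld module $Z$ over $H$ in $\cZ(\cS)$ (see \cite{Be}) is an object of $\cZ(\cC)$, with half-braiding
\begin{equation}\label{sigma}
\sigma_{M,Z}:MZ\xrightarrow{\text{coaction}}HMZ\xrightarrow{1\otimes\gamma}HZM\xrightarrow{\text{action}}ZM.
\end{equation}

\subsection{The modules $V$ and $V'$}
Let $V=V_0\oplus V_1$, where $V_0=(X^*)^+$ and $V_1=\Pi X^-$. Define
$$\rho=1\otimes\ev:WV_0\to V_1,\qquad \delta=z(1\otimes u_+):V_1\to WV_0.$$
All other components of the action and coaction of $H_{>0}$ are taken to be zero.

\begin{Lemma}\label{YD}
$V$ is a Yetter--Drinfeld module in $\cD$, and $T:=\sigma_{V,V}$ satisfies $T-T^{-1}=z$. Moreover, $T=c_{X,X^*}^{-1}$ on $V_0V_1$ and $T=c_{X,X^*}+z$ on $V_1V_0$.
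\end{Lemma}
\begin{proof}
Clearly $V$ is a module and a comodule. The Yetter--Drinfeld identity is multiplicative in $H$, so it suffices to test it on $W$. Let $m$ be the multiplication, let $\gamma^2$ denote a double braiding, and put $\omega=(\gamma_{W,W}\otimes1)(1\otimes\delta):WV_1\to WWV_0$. The identity amounts to
$$\delta\rho=1-\gamma^2,\qquad(1\otimes\rho)\omega=\gamma^2-1,\qquad(m\otimes1)\big(1\otimes\delta-(1\otimes\gamma^2)\omega\big)=0.$$
The first equation is \eqref{double}. By \eqref{curl}, $(1\otimes\rho)\omega=zg=g^2-1$, which is the second. Together they give
$$(1\otimes\gamma^2)\omega=\big((g\boxtimes c^{-1})\otimes1\big)(1\otimes\delta).$$
On $WW$, the kernel of $m$ is that of $1+g\boxtimes c$. So the third equation follows from $(1+g\boxtimes c)(1-g\boxtimes c^{-1})=1+zg-g^2=0$.

By \eqref{sigma}, $T$ agrees with $\gamma$ except on $V_1V_0$, where the extra term is
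$$z\,1_{V_1}\otimes\big((\ev\otimes1)c_{X^*,XX^*}(\coev\otimes1)\big)=z.$$
This gives the two formulas, and the quadratic relation on $V_0V_1\oplus V_1V_0$. On $V_0V_0$ and $V_1V_1$, the operator $T$ is $c_{X^*,X^*}$ and $g$, which also satisfy it.
\end{proof}

\begin{Lemma}\label{dual}
The Yetter--Drinfeld module $V':=\Pi V^*$ can be identified with $V'_0\oplus V'_1$, where $V'_0=(X^*)^-$ and $V'_1=\Pi X^+$. As morphisms in $\cS$, its action and coaction are
$$\rho'=\rho\circ(c\otimes1),\qquad \delta'=-z(c^{-1}\otimes1)(1\otimes u_-).$$
Further, the following are non-degenerate morphisms of Yetter--Drinfeld modules:
\begin{align*}
\iota&=(\coev,\ u_-):\Pi\longrightarrow V_0V'_1\oplus V_1V'_0\subset VV',\\
\beta&=(-\ev\circ c_{X,X^*}^{-1},\ \ev):VV'\twoheadrightarrow V_0V'_1\oplus V_1V'_0\longrightarrow\Pi.
\end{align*}
\end{Lemma}
\begin{proof}
The action on $\Pi V^*$ is a non-zero element of $\Hom_{\cD}(WV'_0,V'_1)=\mathbb C\rho'$. After rescaling $V'_1$ it equals $\rho'$. Since $\rho'$ is an epimorphism, the coaction is determined by $\delta'\rho'=1-\gamma^2$, and \eqref{double} gives the formula.

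Left and right duals agree in a braided category, so non-degenerate morphisms $\Pi\to VV'\to\Pi$ exist. As $X$ is simple, their components are multiples of the displayed ones. The ratios are fixed by $W$-linearity, as follows. Acting by $W$ on $\coev$ gives the identity of $XX$. Acting on $u_-$ gives
$$(1\otimes\rho')(\gamma_{W,V_1}\otimes1)(1\otimes u_-)=-c^{-1}c=-1$$
by \eqref{curl}, the sign coming from the two copies of $\Pi$. This gives $\iota$. On $WV_0V'_0$ we have
$$\ev\,c_{X,X^*}^{-1}(1\otimes\rho')(\gamma_{W,V_0}\otimes1)=(\ev\otimes\ev)(c_{X,XX^*}\otimes1)=\ev(\rho\otimes1),$$
which gives $\beta$.
\end{proof}

\section{The tensor category $\cP(X)$}
The modules $V$ and $V'$ have the same underlying object of $\cS$. In this section we construct a category in which they become isomorphic.

\subsection{Bimodules over a coideal subalgebra}
Let $U\subset W$ be the image of $c+q^{-1}=c^{-1}+q$, a subobject in $\cS$ on which $c=q$. Let $A\subset H$ be the subalgebra generated by $U$. Since $H$ is an algebra in $\cC$ and $\one\oplus U$ is a subcomodule, $A$ is an algebra in $\cC$. We write $\varepsilon$ for the counit and $A^+$ for its kernel in $A$.

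\begin{Defn}
Let $\cP=\cP(X)$ be the category of $A$-bimodules in $\cC$, with tensor product $\otimes_A$.
\end{Defn}

\begin{Lemma}\label{tensor}
Every right $A$-module $M$ in $\cC$ is filtered by modules $SA$, with $S\in\cS$ simple. If $Q\in\cC$ is projective, then $QM$ is a projective $A$-module. The category $\cP$ is a tensor category with enough projectives.
\end{Lemma}
\begin{proof}
As $H$ is connected and graded, every non-zero comodule contains a simple object $S$ with trivial coaction. The comodule $SH$ is cofree, with coinvariants $S$. Hence $SA$ is a simple $A$-module, and every simple $A$-module has this form. This proves the first statement. The second follows because $QSA$ is projective. The same holds for left modules.

Thus short exact sequences of one-sided $A$-modules split after tensoring with $Q\neq0$. It follows that $\otimes_A$ and the internal Hom over $A$ are exact. The canonical map $N\otimes_A\underline{\Hom}_A(M,A)\to\underline{\Hom}_A(M,N)$ is invertible for free $M$, and hence for all $M$. Applying this on both sides shows that $\cP$ is rigid. Its unit $A$ is simple, and the bimodules $AQA$ provide enough projectives.
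\end{proof}

For a Yetter--Drinfeld module $Z$, let $\alpha Z=ZA$, with the left action defined through $\sigma_{A,Z}$. Then $\alpha$ is a braided functor to $\cZ(\cP)$, the half-braiding being
$$N\otimes_A\alpha Z\cong NZ\xrightarrow{\sigma_{N,Z}}ZN\cong\alpha Z\otimes_AN.$$
The object $\alpha\Pi$ makes $\cP$ a monoidal $\Pi$-category, and hence a monoidal supercategory \cite{BE}. For a morphism $f:ZA\to Z'A$ of right $A$-modules in $\cC$, let $f_0:Z\to Z'$ be its reduction modulo $A^+$. This \emph{constant term} respects composition, and $(1\otimes f)_0=1\otimes f_0$.

\begin{Lemma}\label{constant}
The morphism $f$ is determined by $f_0$. It is a morphism $\alpha Z\to\alpha Z'$ in $\cP$ if and only if $f_0$ commutes with the action of $U$.
\end{Lemma}
\begin{proof}
Since $Z'H$ is cofree, a colinear map into $Z'A\subset Z'H$ is determined by its composite with $1\otimes\varepsilon$. This gives the first statement. Left linearity is the equality of two colinear maps $AZ\to Z'A$. After composing with $1\otimes\varepsilon$, they become $f_0\circ(\text{action})$ and $(\text{action})\circ(1\otimes f_0)$.
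\end{proof}

\begin{Prop}\label{phi}
There is an isomorphism $\phi:\alpha V\to\alpha V'$ whose constant term is $1$ on $V_0$ and $q$ on $V_1$. Moreover, the even endomorphisms of $\alpha V$ are scalars.
\end{Prop}
\begin{proof}
Write $\gamma=\gamma_{X^*,W}=(1\otimes c_{X^*,X})(c_{X,X^*}^{-1}\otimes1)$. By \eqref{slide} and naturality,
$$\delta=z\gamma(1\otimes c^{-1})(\coev\otimes1),\qquad \delta'=-z\gamma(\coev\otimes1).$$
Therefore
$$\phi_1:=\gamma^{-1}(\delta-q\delta')=z\big(1\otimes(c^{-1}+q)\big)(\coev\otimes1)$$
maps $V_1$ into $V'_0U$. Define $\phi:V\to V'A$ to be $1$ on $V_0$ and $q+\phi_1$ on $V_1$. Its colinearity is precisely the equation $\delta=q\delta'+\gamma\phi_1$. Its right $A$-linear extension is triangular, and hence invertible. Since $\rho'=q\rho$ on $UV_0$, Lemma~\ref{constant} shows that $\phi$ is a bimodule map.

The constant term of an even endomorphism of $\alpha V$ is a scalar on each of $V_0$ and $V_1$. The two scalars agree, by $U$-linearity if $U\ne0$ and by colinearity if $U=0$.
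\end{proof}

\subsection{The functor from $\cB$}
Put $\V=\alpha V$.

\begin{Theorem}\label{main1}
\begin{itemize}
\item[(1)] There is a monoidal superfunctor $\Phi:\cB\to\cP(X)$ with $\Phi(1)=\V$ and $\Phi(T)=\alpha(\sigma_{V,V})$.
\item[(2)] If $\cT$ is finite, then $\cP(X)$ is a finite tensor category Morita equivalent to $\cC$, and $\FP\cP(X)=2\FP(\cT)\FP(H)$. Its Drinfeld center is braided equivalent to the category of Yetter--Drinfeld modules over $H$ in $\cZ(\cS)$.
\end{itemize}
\end{Theorem}
\begin{proof}
(R1) holds since $T$ is a braiding, and (R2) is Lemma~\ref{YD}. Put
$$\cup=(1\otimes\phi^{-1})\circ\alpha(\iota),\qquad \cap=\alpha(\beta)\circ(1\otimes\phi).$$
Then (R5) holds, since $\beta\iota=-\ev\,u_-+\ev\,u_-=0$.

Both $\cup$ and $\cap$ are non-degenerate, so the two composites in (R3) are non-zero scalars by Proposition~\ref{phi}. Rescale $\cap$ so that the first is $1$. The super interchange law gives $\cap\circ(\cap\otimes1_2)=-\cap\circ(1_2\otimes\cap)$. Composing with $1\otimes\cup\otimes1$ shows that the second scalar is $-1$.

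The constant term of $\cup$ is $(q^{-1}\coev,u_-)$. By Lemma~\ref{YD}, $T$ sends it to $(\coev,(q^{-1}+z)u_-)$. So $T\cup=q\cup$ by Lemma~\ref{constant}. Since $\Pi$ centralizes $V$, the half-braiding of $\V$ is natural for odd as well as even morphisms. Naturality for $\cup$ reads $T_1T_2(\cup\otimes1)=1\otimes\cup$. This proves (R4), and (1).

By Lemma~\ref{tensor}, the right $A$-modules form an indecomposable exact $\cC$-module category, and $\cP$ is the corresponding Morita dual. So $\cP$ and $\cC$ have the same center and Frobenius--Perron dimension \cite[\S7.16]{EGNO}. The simple objects of $\cC$ are those of $\cS$, and their injective hulls are obtained from those in $\cS$ by tensoring with $H$. Thus $\FP\cC=\FP(\cS)\FP(H)$.

The functor from Yetter--Drinfeld modules to $\cZ(\cC)$ is fully faithful. Indeed, $\gamma$ is the restriction of $\sigma$ to trivial comodules, and the action is $(1\otimes\varepsilon)\sigma_{H,Z}$. Both categories have dimension $\FP(\cS)^2\FP(H)^2$, by \cite[Theorem~6.2]{Sh} and \cite[\S7.16]{EGNO}. Hence the functor is an equivalence.
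\end{proof}

\subsection{Jucys--Murphy elements}
From now on $\otimes$ between objects of $\cP$ means $\otimes_A$. The object $\V$ has two half-braidings $\sigma_N,\sigma'_N:N\otimes\V\to\V\otimes N$, the second being transported from $\alpha V'$ by $\phi$. Define a natural automorphism of $N\otimes\V$ by
$$x_N=(\sigma'_N)^{-1}\sigma_N.$$
On $N\otimes\V\otimes\V$, put $x_1=x_N\otimes1$ and $x_2=x_{N\otimes\V}$. They commute by naturality. We let $T,E,\cup,\cap$ act on the last two factors.

\begin{Lemma}\label{JM}
We have $x_2=(T-zE)x_1T$, where $(T-zE)^{-1}=T^{-1}-zE$. Further, $x_2\cup=q^2x_1\cup$ and $\cap\, x_1=q^2\cap x_2$.
\end{Lemma}
\begin{proof}
Put $T'=\sigma'_{\V}$. The hexagon axiom gives $x_2=(T')^{-1}x_1T$. Since $\iota$ is a morphism in the center,
\begin{equation}\label{central}
(1\otimes\sigma'_N)(\sigma_N\otimes1)(1\otimes\cup)=\cup\otimes1.
\end{equation}
Take $N=\V$. By (R2)--(R4),
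$$(1\otimes T')^{-1}(\cup\otimes1)=T_1(1\otimes\cup)=T_2(\cup\otimes1)+z(1\otimes\cup)=\big(1\otimes(T-zE)\big)(\cup\otimes1).$$
So $(T')^{-1}=T-zE$. We have $TE=qE$, $E^2=0$ and, by \cite{RS}, $ET=-q^{-1}E$. These give $T'=T^{-1}-zE$ and $T'\cup=q^{-1}\cup$.

As $T'$ is the braiding $\alpha V\otimes\alpha V'\to\alpha V'\otimes\alpha V$ of the center, it follows that \eqref{central} also holds with $\sigma$ and $\sigma'$ interchanged. Comparing the two versions gives
$$(\sigma_N\otimes1)(1\otimes\cup)=(1\otimes x_N)(\sigma'_N\otimes1)(1\otimes\cup).$$
The left side is $q^{-1}\sigma_{N\otimes\V}(1\otimes\cup)$. By naturality of $\sigma'$, the right side is $q\,\sigma'_{N\otimes\V}\,x_1(1\otimes\cup)$. This proves the formula for $\cup$. The formula for $\cap$ is its mate under (R3).
\end{proof}

Since $x_{\one}=1$, the resulting operators $x_1,\dots,x_l$ on $\V^{\otimes l}$ are the images of the elements of $\cB_{q,l}$ defined by $x_1=1$ and $x_{k+1}=(T_k-zE_k)x_kT_k$.

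\section{Kac modules and translation functors}
For the rest of the paper, $q^2$ has finite order $e$, and $n$ is an integer with $1\le n<e/2$.

\subsection{The category $\cP_{n,e}$}
Put $\zeta=-q^{-1}$. Let $\cT$ be the quotient of the category of tilting $U_\zeta(\mathfrak{gl}_n)$-modules by the negligible morphisms \cite{AP}. It is semisimple and braided. Its simple objects $X_\lambda$ are indexed by
$$\Lambda=\{\lambda\in\mathbb Z^n\mid\bar\lambda_1>\dots>\bar\lambda_n>\bar\lambda_1-e\},\qquad\bar\lambda_a=\lambda_a+n-a,$$
and it is graded by $|\lambda|=\sum_a\lambda_a$. The natural module $X$ is a Hecke object. Its exterior square is the $q$-eigenspace of $c$, and its symmetric square, which is non-zero, is the $(-q^{-1})$-eigenspace. We have
$$X_\lambda X=\bigoplus_aX_{\lambda+\epsilon_a},\qquad X_\lambda X^*=\bigoplus_aX_{\lambda-\epsilon_a},$$
where weights outside $\Lambda$ are always omitted. The twist of $X_\lambda$ is $\zeta^{\sum_a\lambda_a(\lambda_a+n+1-2a)}$. So the double braiding acts on these summands by
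\begin{equation}\label{eigen}
q^{-2(\bar\lambda_a-n+1)}\ \text{ on }X_{\lambda+\epsilon_a},\qquad q^{2\bar\lambda_a}\ \text{ on }X_{\lambda-\epsilon_a}.
\end{equation}
In particular, $u_+=q^{2n}u_-$.

From now on, multiplicities and isomorphisms are taken up to parity, and $\HOM$ denotes the space of even and odd morphisms.

\begin{Lemma}\label{bound}
We have $H_d=0$ for $d>n^2$. If $X_\lambda$ occurs in $H$, then $\lambda_1\le2n$. If it occurs in $A$, then $\lambda_1\le n-1$.
\end{Lemma}
\begin{proof}
Both $H_d$ and $A_d$ are isomorphic to the image in $X^{\otimes2d}$ of a Hecke algebra element, and these elements are defined with $\zeta$ an indeterminate. We first consider their images for the natural module over $\mathbb Q(\zeta)$.

The relations of $H$ include the image of $(\gamma_{W,W}-\zeta^2)(\gamma_{W,W}-\zeta^{-2})$, which specializes at $\zeta=1$ to the symmetric tensors. Further, $H_2\cong(S^2X\otimes\bigwedge^2X)^{\oplus2}$. So the relations of $A$ include the constituents of $UU$ of highest weights $(2,2)$ and $(1^4)$, when present. These specialize to $S^2(\bigwedge^2\mathbb C^n)$. By semicontinuity, the weights of $H_d$ and $A_d$ are among those of $\bigwedge^d(\mathbb C^n\otimes\mathbb C^n)$ and $\bigwedge^d(\bigwedge^2\mathbb C^n)$, respectively.

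Thus our Hecke algebra elements annihilate all other weight spaces of the tensor power, and this remains true at a root of unity. Finally, $\Hom_{\cT}(X_\lambda,X^{\otimes2d})$ is a Hecke algebra subquotient of the $\lambda$-weight space.
\end{proof}

So section~3 applies, and we put $\cP=\cP_{n,e}:=\cP(X)$.

\subsection{Kac modules}
For $M\in\cC$, let $F(M)=AMA$ be the free bimodule. The \emph{Kac module} of weight $\lambda\in\Lambda$ is $K(\lambda)=F(X_\lambda)$.

\begin{Lemma}\label{Kac}
Each $K(\lambda)$ has a simple head $L(\lambda)$, and these form a complete set of inequivalent simple objects of $\cP$. If $L(\mu)$ is a composition factor of the radical of $K(\lambda)$, then $|\mu|>|\lambda|$ and $X_\mu$ occurs in $AX_\lambda$.
\end{Lemma}
\begin{proof}
The bimodule $K(\lambda)$ is generated by its component $X_\lambda$ of lowest degree, so it has a unique maximal subobject. The lowest component of any bimodule has trivial coaction. Hence every simple object is a quotient of a Kac module, whose weight is determined by that component.

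By Lemma~\ref{tensor} and the semisimplicity of $\cS$, every right $A$-module in $\cC$ is free as an $A$-module in $\cS$. So $N\mapsto N/NA^+$ is exact. It sends $K(\lambda)$ to $AX_\lambda$, and $L(\mu)$ to an object containing $X_\mu$.
\end{proof}

\subsection{Translation functors}
For $i\in\mathbb Z/e$, let $\Theta_iN$ be the generalized $q^{2i}$-eigenspace of $x_N$. This is an exact functor, and it preserves projectives.

\begin{Prop}\label{theta}
We have $N\otimes\V=\bigoplus_i\Theta_iN$, and $\Theta_i$ is left adjoint to $\Theta_{i+1}$ up to parity. In the Grothendieck group,
$$[\Theta_iK(\lambda)]=\sum_{a:\ \bar\lambda_a\equiv i}\big([K(\lambda+\epsilon_a)]+[K(\lambda-\epsilon_a)]\big).$$
\end{Prop}
\begin{proof}
Put $S=X_\lambda$. For $Z=V,V'$, we identify $F(S)\otimes\alpha Z$ with $F(SZ)$. Using $\sigma_{A,Z}$, we identify $\alpha Z\otimes F(S)$ with $F(ZS)$. The half-braiding is then $F(\gamma_{S,Z})$. So
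\begin{equation}\label{xK}
x_{F(S)}=(1\otimes\phi^{-1})\circ F(\gamma_{S,V'}^{-1})\circ(\phi^L\otimes1)\circ F(\gamma_{S,V}),
\end{equation}
where $\phi^L=\sigma_{A,V'}^{-1}\,\phi\,\sigma_{A,V}:AV\to AV'$.

The map $\phi^L$ is left $A$-linear and is the identity on $V_0$. On $V_1$ it is the sum of a scalar $\kappa$ and a map into $UV'_0$. By colinearity, the latter map is
$$\delta-\kappa\delta'=z\big((q^{2n}+\kappa c^{-1})\otimes1\big)(1\otimes u_-).$$
Thus $q^{2n}+\kappa c^{-1}$ vanishes on the $(-q^{-1})$-eigenspace of $c$, and $\kappa=q^{2n-1}$.

All four maps in \eqref{xK} respect the filtrations coming from $V_0\subset V$ and $V'_0\subset V'$. On the subobject $F(SV_0)$, their composite is the double braiding of $S$ and $X^*$. On the quotient $F(SV_1)$, it is $q^{-1}\kappa$ times the inverse double braiding of $S$ and $X$. By \eqref{eigen}, the eigenvalue on $K(\lambda\pm\epsilon_a)$ is $q^{2\bar\lambda_a}$ for both signs.

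This proves the formula. The decomposition of $N\otimes\V$ follows, since every simple object is a quotient of a Kac module. The adjunction follows from (R3) and Lemma~\ref{JM}.
\end{proof}

\section{Decomposition numbers}
In this section we compute $[K(\lambda):L(\mu)]$ for all $\lambda,\mu\in\Lambda$.

\subsection{Cup diagrams}
Let $\mathsf F$ be the free abelian group on $\{v_j\mid j\in\mathbb Z\}$. It is a free module of rank $e$ over $R=\mathbb Z[t^{\pm1}]$, where $tv_j=(-1)^{n-1}v_{j+e}$. The elements
$$v_\lambda=v_{\bar\lambda_1}\wedge\dots\wedge v_{\bar\lambda_n},\qquad\lambda\in\Lambda,$$
form a $\mathbb Z$-basis of $\bigwedge^n_R\mathsf F$. We have $tv_\lambda=v_{t\lambda}$, where $\overline{t\lambda}=(\bar\lambda_n+e,\bar\lambda_1,\dots,\bar\lambda_{n-1})$. For the zero weight,
\begin{equation}\label{t0}
(t^k0)_1\ge e-n+1\qquad(k\ge1).
\end{equation}

Let $\partial_i$ be contraction with the $R$-linear form which is $1$ on $v_i$ and $v_{i+2}$, and $0$ on $v_j$ for $j\not\equiv i,i+2$. Put $\theta_i=v_{i+1}\wedge\partial_i$. It depends only on $i$ modulo $e$. The anticommutation relations between wedging and contraction give
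\begin{equation}\label{TL}
\theta_i^2=0,\qquad\theta_i\theta_{i\pm1}\theta_i=\theta_i,\qquad\theta_i\theta_j=\theta_j\theta_i\quad(j\not\equiv i\pm1).
\end{equation}

For a projective object $P$, define
$$f_P=\sum_\lambda\dim\HOM(P,K(\lambda))\,v_\lambda.$$
Let $P(\mu)$ be the projective cover of $L(\mu)$, and put $f_\mu=f_{P(\mu)}=\sum_\lambda[K(\lambda):L(\mu)]v_\lambda$. By Lemma~\ref{Kac}, $f_\mu$ is $v_\mu$ plus finitely many terms of lower degree. So $f_P$ determines $P$, up to the parities of its summands. By Proposition~\ref{theta},
\begin{equation}\label{ftheta}
f_{\Theta_iP}=\theta_if_P.
\end{equation}

\begin{Defn}
Given $\mu\in\Lambda$, put a bead at each integer congruent to some $\bar\mu_a$ modulo $e$. Read empty positions as left brackets and beads as right brackets. The matched pairs $(h,j)$, with $h<j$, are the \emph{cups} of $\mu$. Since $2n<e$, every bead is matched, and $e-2n$ positions in each period are \emph{free}. Let $(h_a,\bar\mu_a)$ be the cup ending at $\bar\mu_a$, and define
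$$v_{h,j}=v_j-v_{j-2}+v_{j-4}-\dots\pm v_{h+1},\qquad b_\mu=v_{h_1,\bar\mu_1}\wedge\dots\wedge v_{h_n,\bar\mu_n}.$$
We call $\mu$ \emph{typical} if no two beads are adjacent.
\end{Defn}

Note that $b_\mu$ is $v_\mu$ plus terms of lower degree, that $b_{t\mu}=tb_\mu$, and that $b_\mu=v_\mu$ for typical $\mu$.

\begin{Lemma}\label{rule}
If $(i,i+1)$ is a cup of $\mu$, or if both positions are free, then $\theta_ib_\mu=0$. Otherwise $\theta_ib_\mu=\pm b_\nu$ for some $\nu$. The cups of $\nu$ are obtained by joining $i$ to $i+1$ and joining their former partners to each other. If there is only one former partner, it becomes free.
\end{Lemma}
\begin{proof}
We have $\partial_iv_{h,j}=0$ unless $j\equiv i$ or $h\equiv i+1$, while $\partial_iv_{h,i}=1$ and $\partial_iv_{i+1,j}=\pm1$. This settles the first statement, and the case of one free position.

If the two cups are $(h,i)$ and $(i+1,j)$, then $\theta_i(v_{i+1,j}\wedge v_{h,i})=v_{h,j}\wedge v_{i+1}$. Otherwise they are nested, as $(h,i)\subset(h',i+1)$ or $(i+1,j)\subset(i,j')$. Then $\theta_i$ replaces the vector of the inner cup by $\pm v_{i+1}$. Modulo $v_{i+1}$ and the vectors of the maximal cups inside the inner one, the vector of the outer cup is $\pm v_{h',h}$ or $v_{j,j'}$, respectively.
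\end{proof}

Suppose that $(i,i+1)$ is a cup of $\mu$. Then $b_\mu=v_{i+1}\wedge b'$ with $\partial_ib'=0$, so $b_\mu=\theta_i(v_i\wedge b')$. By \eqref{TL},
\begin{equation}\label{move}
\theta_i\theta_{i\pm1}b_\mu=b_\mu.
\end{equation}
We say that the weight $\nu$ with $b_\nu=\pm\theta_{i+1}b_\mu$, or with $b_\nu=\pm\theta_{i-1}b_\mu$, is obtained from $\mu$ by a \emph{move}. Moves are reversible by \eqref{move}.

\begin{Lemma}\label{connected}
Any two weights are connected by moves.
\end{Lemma}
\begin{proof}
If $\mu$ is not typical, there is an empty position $i$ with beads at $i+1$ and $i+2$. The move $\theta_{i+1}$ decreases the total length of the cups. So we can reach a typical weight.

Shifting one bead by one step is a move whenever both weights are typical. Shifting $\bar\mu_2,\dots,\bar\mu_n$ to the right in turn, we reach $\bar\mu=(k,k-2,\dots,k-2n+2)$. Since $e>2n$, we can pass in the same way from $k$ to $k+1$.
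\end{proof}

\subsection{Composition factors of Kac modules}
\begin{Theorem}\label{main2}
For all $\lambda,\mu\in\Lambda$, the multiplicity $[K(\lambda):L(\mu)]$ is the coefficient of $v_\lambda$ in $b_\mu$. It is $0$ or $1$. Each $\Theta_iP(\mu)$ is zero or indecomposable, according to the rule in Lemma~\ref{rule}.
\end{Theorem}
\begin{proof}
Fix a typical $\mu$, and let $P=\prod_a\Theta_{\bar\mu_a-1}P(\mu-(1^n))$. By \eqref{ftheta}, $f_P\in Rv_\mu$. It contains $v_\mu$, and no term of higher degree. So $P(\mu)$ is a summand of $P$, and by positivity $f_\mu=\chi b_\mu$ for some $\chi\in1+t^{-1}\mathbb N[t^{-1}]$.

We claim that the equation $f_\mu=\chi b_\mu$ is preserved by moves. Let $\nu$ be obtained from $\mu$ as in \eqref{move}, and put $G=\Theta_{i\pm1}$. By \eqref{ftheta} and \eqref{move}, $\Theta_iGP(\mu)\cong P(\mu)$. Hence $GP(\mu)=P_1\oplus P_2$, where $P_1$ is indecomposable and $\Theta_iP_2=0$. The functors $G$ and $\Theta_i$ are adjoint on one side. So either $\HOM(GP(\mu),P_2)$ or $\HOM(P_2,GP(\mu))$ vanishes, and $P_2=0$. Since $f_{P_1}=\pm\chi b_\nu$, the leading term shows that the sign is $+$ and that $P_1\cong P(\nu)$. This proves the claim.

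By Lemma~\ref{connected}, $f_\mu=\chi b_\mu$ for all $\mu\in\Lambda$. Suppose that $\chi\ne1$, and let $t^{-k}$ be its highest non-constant term. The coefficient of $v_0$ in $f_{t^k0}=t^k\chi b_0$ is then positive, because $v_0$ is the only term of $b_0$ in $Rv_0$. (All indices occurring in $b_0$ lie between $1-n$ and $n-1$.) By Lemma~\ref{Kac}, $X_{t^k0}$ occurs in $A$. This contradicts \eqref{t0} and Lemma~\ref{bound}. So $f_\mu=b_\mu$, and the last statement follows from Lemma~\ref{rule}.

Cut the circle $\mathbb Z/e$ at a free position. Up to sign, the coefficients of $b_\mu$ are the maximal minors of the matrix with rows $v_{h,j}$. List the even columns before the odd ones, and change the signs of suitable rows and columns. Each row is then an interval of ones. Such a matrix is totally unimodular, so all multiplicities are at most $1$.
\end{proof}

For example, let $(n,e)=(2,5)$. Then $K(\lambda)$ is simple if $\lambda_1-\lambda_2\in\{1,2\}$. If $\lambda_1-\lambda_2\in\{0,3\}$, its composition factors are $L(\lambda)$ and $L(\lambda+(1,1))$.

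\begin{Prop}\label{generate}
Every indecomposable projective object of $\cP_{n,e}$ is a summand of some $\V^{\otimes l}$.
\end{Prop}
\begin{proof}
By Theorem~\ref{main2} and Lemma~\ref{connected}, any $P(\mu)$ is obtained from any other by translation functors. By adjunction, every simple object is a composition factor of a tensor power of $\V$. Since projective objects are injective, it suffices to show that one $P(\nu)$ is a subquotient of a tensor power.

Let $\mu$ be typical, and put $\Theta=\prod_a\Theta_{\bar\mu_a}$. Then $\Theta P(\mu)=P(\mu+(1^n))$. By Proposition~\ref{theta}, $\Theta$ kills $K(\lambda)$, and hence $L(\lambda)$, unless $\lambda=t^k\mu$ for some $k$. By Theorem~\ref{main2}, $\Theta L(t^k\mu)=\Theta K(t^k\mu)$. Let $t$ act on the linearly independent classes $[K(\lambda)]$ through its action on $\Lambda$. Then
$$[\Theta P(\mu)]=d\cdot[\Theta K(\mu)],\qquad d=\sum_k[P(\mu):L(t^k\mu)]\,t^k.$$
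Translation commutes with $t$. So the class of every projective object lies in $d\cdot\sum_\lambda\mathbb N[K(\lambda)]$.

The right $A$-module $H$ is injective, because $\Hom(M,H)=\Hom_{\cS}(M/MA^+,\one)$ is exact in $M$. It is therefore a summand of $QQ^*H$ for any non-zero projective $Q\in\cC$. By Lemma~\ref{tensor} it is projective, so $AH$ is a projective bimodule. By the same lemma,
$$[AH]=\sum_\lambda m_\lambda[K(\lambda)],\qquad\text{where}\quad[H]=\sum_\lambda m_\lambda[X_\lambda A].$$
Here $m_0=1$, and $0$ is the weight of lowest degree. If $d\ne1$, it follows that $m_{t^k0}>0$ for some $k\ge1$.

On the other hand, the lowest term of $b_{((n-1)^n)}$ is $v_0$. So the invertible object $X_{((n-1)^n)}$ occurs in $A$, by Lemma~\ref{Kac}. By \eqref{t0}, $H$ then contains some $X_\lambda$ with $\lambda_1\ge e>2n$, contrary to Lemma~\ref{bound}.

Hence $d=1$. So $\Theta P(\mu)=\Theta L(\mu)$, which is a subquotient of a tensor power of $\V$.
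\end{proof}

\subsection{Finite tensor categories}
Let $N$ be a positive multiple of $2e$. The invertible object $X_{(N^n)}$ centralizes $\cT$ and has trivial self-braiding. Identifying it with $\one$ gives a braided fusion category, in which $X$ is again a Hecke object. Let $\cP^N_{n,e}$ be the associated category $\cP(X)$.

\begin{Cor}\label{finite}
$\cP^N_{n,e}$ is a non-semisimple finite tensor category, generated by $\V$ and $\Pi$, and
$$\FP(\V)=\frac{2\sin(n\pi/e)}{\sin(\pi/e)}.$$
Its simple objects are indexed, up to parity, by $\Lambda/\mathbb Z(N^n)$. Its decomposition numbers are those of Theorem~\ref{main2}, with weights read modulo $(N^n)$.
\end{Cor}
\begin{proof}
By Theorem~\ref{main1}, it is finite and Morita equivalent to the non-semisimple category $\cC$, and $\FP(\V)=2\FP(X)$. Morphisms between the projective generators $AQA$ of $\cP^N_{n,e}$ are the direct sums of those in $\cP_{n,e}$ over all shifts by $X_{(N^n)}$. So the natural functor $\cP_{n,e}\to\cP^N_{n,e}$ is the functor which forgets the grading on modules over a finite dimensional $\mathbb Z$-graded algebra. Such a functor is exact, and identifies the simple and the indecomposable projective objects with the graded ones modulo shift.
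\end{proof}

For $(n,e)=(2,5)$ we get $\FP(\V)=1+\sqrt5$. So these categories are not, in general, module categories of Hopf superalgebras.

\section{Simple modules for periplectic $q$-Brauer algebras}
We now decompose $\V^{\otimes l}$ in $\cP_{n,e}$ and read off simple $\cB_{q,l}$-modules.

\subsection{The affine Temperley--Lieb monoid}
Let $\M$ be the monoid with zero generated by $\mathsf e_i$, $i\in\mathbb Z/e$, subject to the relations \eqref{TL}. By \cite[Definition~4.4.2, Theorem~4.5.2]{FG}, its non-zero elements are planar diagrams on a cylinder with $e$ points at each end. They are the identity, and the diagrams which have at least one horizontal arc and meet each vertical line between two points an even number of times. The diagram $\mathsf e_i$ has arcs $(i,i+1)$ at the top and bottom. In a product $uw$, the diagram $u$ is placed above $w$, and contractible loops give zero. Lemma~\ref{rule} says that $\M$ acts on cup diagrams by concatenation, with result zero if two free positions are joined.

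Let $\M_r$ be the set of diagrams whose bottom arcs are $(1-j,j)$ for $1\le j\le r$. If $r<e/2$, then
\begin{equation}\label{trans}
w'\in\M w\qquad\text{for all }w,w'\in\M_r.
\end{equation}
To see this, take $u$ with the top arcs of $w'$, and whose bottom arcs are the top arcs of $w$ shifted by one step. Straightening zigzags one at a time shows that $uw$ has no loops and no new arcs. Adjust the winding of $u$ so that $uw=w'$. The parity condition for $u$ then follows from those for $w$ and $w'$.

\begin{Lemma}\label{isos}
We have $\Theta_i^2=0$, $\Theta_i\Theta_{i\pm1}\Theta_i\cong\Theta_i$, and $\Theta_i\Theta_j\cong\Theta_j\Theta_i$ for $j\not\equiv i\pm1$. On tensor powers of $\V$, these isomorphisms and their inverses come from morphisms of $\cB$.
\end{Lemma}
\begin{proof}
An exact functor which kills the projectives is zero. So $\Theta_i^2=0$, by \eqref{TL} and \eqref{ftheta}. The triangle identities split $\Theta_i$ off $\Theta_i\Theta_{i\pm1}\Theta_i$ by means of cups and caps, and the complement is zero for the same reason.

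Let $j\not\equiv i,i\pm1$. By Lemma~\ref{JM}, $E$ vanishes on $\Theta_i\Theta_jN\oplus\Theta_j\Theta_iN$, and on this subobject $x_2T^{-1}=Tx_1$ and $x_1T=T^{-1}x_2$. As for affine Hecke algebras, $\psi=T(x_1-x_2)+zx_2$ therefore satisfies
$$x_1\psi=\psi x_2,\qquad x_2\psi=\psi x_1,\qquad\psi^2=-(x_1-q^2x_2)(x_1-q^{-2}x_2)$$
there. So $\psi$ interchanges the two summands and is invertible on their sum. The projections onto generalized eigenspaces, and the inverse of $\psi^2$, are polynomials in the $x_k$.
\end{proof}

Thus $\Theta_w$ is defined, up to isomorphism and parity, for each $w\in\M$.

\begin{Prop}\label{bijection}
Each $\Theta_w\one$ is zero or indecomposable. It is a non-zero projective object if and only if $w\in\M_n$. This gives a bijection from $\M_n$ to $\{P(\mu)\mid\mu\in\Lambda\}$.
\end{Prop}
\begin{proof}
By adjunction, there are $u,u'\in\M$ such that
$$\dim\HOM(\Theta_w\one,\Theta_w\one)=\dim\HOM(\one,\Theta_u\one)\le[\Theta_u\one:\one]=\dim\HOM(\Theta_{u'}P(0),\one).$$
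This is at most $1$ by Theorem~\ref{main2}, which proves the first statement.

Suppose that $\Theta_w\one\ne0$. If $(i,i+1)$ is a bottom arc of $w$, then $w=w\mathsf e_{i+1}\mathsf e_i$. As $x_{\one}=1$, this forces $i\equiv0$. So $w\in\M_r$ for some $r$. A diagram with more than $n$ top arcs kills every $b_\mu$, and hence gives the zero functor. So $r\le n$.

Suppose further that $\Theta_w\one$ is projective. By \eqref{trans}, every element of $\M_r$ gives a non-zero projective object. We may therefore assume that $w$ has equal top and bottom arcs, and vertical strands at $r+1,\dots,e-r$. Write $\Theta_w\one=P(\mu)$. For $r<i<e-r$, the diagram $\mathsf e_iw$ has the bottom arc $(i,i+1)$, so $\theta_ib_\mu=0$. By Lemma~\ref{rule}, each pair of neighbors among these $e-2r$ positions is a cup or consists of free positions. If $r<n$, there are at least three positions, so all of them are free. This is impossible, since $\mu$ has $n$ cups. Hence $r=n$.

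By Proposition~\ref{generate}, we obtain a surjection from $\M_n$ to $\Lambda$. Suppose that $w\mapsto\mu$. The proof of \eqref{trans} gives $u$ with $uw=w$ and with the top arcs of $w$. Then $u$ fixes $b_\mu$, so these arcs are the cups of $\mu$. The elements of $\M$ with the same top and bottom arcs as $u$ form an infinite cyclic group. It acts simply transitively on the elements of $\M_n$ with these top arcs. The latter set maps equivariantly onto the infinite set $\{t^k\mu\mid k\in\mathbb Z\}$, so the map is injective.
\end{proof}

\subsection{Irreducible characters}
By a $\cB$-module we mean a left module over the locally unital algebra $\bigoplus_{l,m}\Hom_{\cB}(l,m)$.

\begin{Theorem}\label{main3}
Suppose that $q^2$ has order $e$, and that $w\in\M_n$ with $1\le n<e/2$. There is a simple $\cB$-module $D(w)=\bigoplus_lD_l(w)$ such that $D_l(w)$ has a basis indexed by
$$\{(i_1,\dots,i_l)\in(\mathbb Z/e)^l\mid\mathsf e_{i_l}\cdots\mathsf e_{i_1}=w\},$$
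on which $x_k$ acts diagonally by $q^{2i_k}$. For fixed $l$, the non-zero $D_l(w)$ are pairwise inequivalent simple $\cB_{q,l}$-modules.
\end{Theorem}
\begin{proof}
Put $P=\Theta_w\one\in\cP_{n,e}$. Let $D_l(w)$ be the quotient of $\HOM(P,\V^{\otimes l})$ by the subspace of maps which are not split injections. Then $\cB$ acts on $D(w)$ through $\Phi$. We have
$$\V^{\otimes l}=\bigoplus_{i_1,\dots,i_l}\Theta_{i_l}\cdots\Theta_{i_1}\one.$$
By Proposition~\ref{bijection}, a summand contributes one dimension if its word equals $w$, and nothing otherwise. This gives the basis and the eigenvalues.

Distinct words have distinct eigenvalues, so every submodule is spanned by basis vectors. Any two words for $w$ are related by the defining relations of $\M$. By Lemma~\ref{isos}, there is a morphism of $\cB$ which sends one basis vector to a non-zero multiple of the other. So $D(w)$ and each non-zero $D_l(w)$ are simple. The eigenvalues determine $w$.
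\end{proof}

A module for the Hecke algebra $\cB_{q,l}/(E_1,\dots,E_{l-1})$ is \emph{calibrated} if the $x_k$ act semisimply. Let $\ell(w)$ be the least length of a word for $w$.

\begin{Cor}
The lowest component $D_{\ell(w)}(w)$ is a calibrated simple Hecke algebra module. If $e$ is odd, every calibrated simple Hecke algebra module of positive degree arises in this way from a unique $w$.
\end{Cor}
\begin{proof}
On $D_{\ell(w)}(w)$, each $E_k$ factors through $D_{\ell(w)-2}(w)=0$. This proves the first statement.

Conversely, let $D$ be a calibrated simple module. Its set of weights is stable under interchanging neighbors $i,j$ with $j\not\equiv i\pm1$. No weight contains a consecutive pattern $(i,i)$ or $(i,i\pm1,i)$, and $D$ is determined by any one of its weights \cite{Ru}. So a weight of $D$ is a reduced word for a non-zero $w\in\M$. Every weight begins with $0$, since $x_1=1$. By \cite[Lemma~4.3.4]{FG}, $(0,1)$ is the only bottom arc of $w$ joining neighbors. Hence $w\in\M_n$ for some $1\le n\le e/2$. If $e$ is odd, then $n<e/2$, and $D\cong D_{\ell(w)}(w)$.
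\end{proof}

\end{document}
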